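\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,cite}

\title[Density of States by Closed Walks]{The Density of States of
Incommensurate Layers by Counting Closed Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\td}{\tilde d}
\newcommand{\tg}{\tilde\gamma}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Massatt, Luskin and
Ortner that the density of states of an incommensurate bilayer is an integral
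over local configurations, with an exponentially small truncation error. One
inequality for closed walks takes the place of all resolvent estimates.

The proof gives the thermodynamic limit for every continuous observable. For
observables analytic within distance $\td$ of the spectral interval, it gives
explicit constants and improves the prefactor of the error from $\td^{-2}$ to
$\td^{-1}$ as $\td\to0$.
\end{abstract}

\maketitle

\section{Introduction}

Two stacked crystalline sheets usually have no common period, so their density
of states (DoS) cannot be obtained from a Bloch decomposition. Massatt, Luskin
and Ortner \cite[Theorem 2.4]{MLO} showed that the DoS of large tight-binding
clusters nevertheless converges. The limit is an average of local densities of
states (LDoS) over the relative shift of the sheets, and computing each LDoS on
a cluster of radius $r$ causes an error exponentially small in $r$. (All
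numbered references to \cite{MLO} are to its arXiv version.)

Their proof rests on three lemmas about resolvents: a Combes--Thomas bound taken
from \cite{ChenOrtner}, a comparison of the resolvents of two clusters, and a
regularity result in the shift. Canc\`es, Cazeaux and Luskin \cite{CCL} describe
the infinite system through $C^*$-algebras, and Essner, Williams and Watson
\cite{EWW} obtain the thermodynamic limit for coupled chains from Birkhoff's
theorem. Ergodic arguments do not by themselves give the truncation rate, for
which Combes--Thomas estimates remain the usual tool; see \cite{BeardMassatt}
for a recent instance.

Here we keep the plan of \cite{MLO}, which is to split the trace into site
contributions and average them by equidistribution, but we work with moments in
place of resolvents. A moment of the LDoS is a sum over closed walks. Truncation
deletes the walks that leave the cluster, and these have small total weight
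because they are long. This observation, Lemma~\ref{lemma:walk}, is our only
locality estimate. It yields the convergence of the LDoS, its continuity in the
shift, and the smallness of the boundary contribution to the trace. Inserted
into a Chebyshev series, it also yields the exponential rate. We take for
granted only the Schur test, the continuous functional calculus, the Weierstrass
approximation theorems and Cauchy's estimate for Laurent coefficients.

The individual ideas are classical. The closed-walk expansion of the LDoS goes
back to Cyrot-Lackmann \cite{Cyrot}, and comparing moments is a standard way to
prove Szeg\H{o}-type limit theorems \cite{Bedos}. Polynomial approximation is
used to prove decay of matrix functions in \cite{DMS,BBR}. The device of playing
a norm bound for powers of a matrix against an exponentially weighted bound
appears in Jaffard's work on inverses \cite{Jaffard}. Closest to our argument
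for the rate is the work of Thomas, Chen and Ortner \cite{TCO}, who use
polynomial approximation to compare the LDoS with measures that share its first
moments. Our contribution is to combine these ideas into an elementary proof of
the whole theorem.

The statement printed in \cite{MLO} needs two corrections. Incommensurability
must be imposed on the reciprocal lattices, as is done in the later papers
\cite{CCL,EMLO}; for twisted bilayers this changes nothing. Also, the decay rate
cannot keep growing linearly with the width of the region of analyticity as that
width tends to infinity. We show by example that the statement is false without
either correction, and we impose no other restriction.

\subsection*{Outline}
Section~\ref{sec:main} sets up the model and states the results.
Section~\ref{sec:examples} contains the two examples, which are not used in the
proofs. The proofs are in Section~\ref{sec:proofs}.

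\section{Main Results}
\label{sec:main}

\subsection{Incommensurate Heterostructures}
We follow the notation of \cite{MLO}. Sheet $j\in\{1,2\}$ is described by an
invertible real $2\times2$ matrix $A_j$. Its lattice, unit cell and reciprocal
lattice are
\[
 \R_j=A_j\mathbb{Z}^2,\qquad \Gamma_j=A_j[0,1)^2,\qquad
 \R_j^*=2\pi A_j^{-T}\mathbb{Z}^2 .
\]
The other sheet has index $P_j=3-j$, and $B_r$ is the open disc of radius $r$
about the origin.

\begin{assumption}
\label{assump:inc}
The sheets are incommensurate in the sense that $\R_1^*\cap\R_2^*=\{0\}$.
\end{assumption}

This assumption enters only through the following form of Weyl's theorem
\cite{Weyl}; compare \cite[Theorem 2.1]{MLO} and \cite[Section 2]{CCL}.

\begin{thm}
\label{thm:equi}
Let $F\in C(\mathbb{R}^2)$ be $\R_{P_j}$-periodic. For any two lattices, the
limit
\[
 \lim_{r\to\infty}\frac{1}{\#(\R_j\cap B_r)}\sum_{R\in\R_j\cap B_r}F(R)
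\]
exists. Under Assumption~\ref{assump:inc} it equals
$|\Gamma_{P_j}|^{-1}\int_{\Gamma_{P_j}}F(b)\,db$.
\end{thm}

\subsection{Tight-Binding Model}
Let $\A_1$ and $\A_2$ be disjoint, finite, nonempty sets of orbitals, and let
\[
 \Omega=(\R_1\times\A_1)\cup(\R_2\times\A_2).
\]
For $k=R\alpha\in\Omega$ we write $R_k=R$.

\begin{assumption}
\label{assump:decay}
The hopping functions $h_{\alpha\alpha'}:\mathbb{R}^2\to\mathbb{C}$, where
$\alpha,\alpha'\in\A_1\cup\A_2$, are continuous, and for some $C_0,\tg>0$,
\[
 h_{\alpha\alpha'}(x)=\overline{h_{\alpha'\alpha}(-x)},\qquad
 |h_{\alpha\alpha'}(x)|\le C_0e^{-\tg|x|}\qquad\text{for all }x\in\mathbb{R}^2.
\]
\end{assumption}

The symmetry condition makes the Hamiltonians Hermitian, as they are throughout
\cite{MLO}. Holding sheet $j$ fixed and moving the other sheet by
$b\in\mathbb{R}^2$ gives the matrix
\[
 [H_j(b)]_{R\alpha,R'\alpha'}
 =h_{\alpha\alpha'}\bigl(R-R'
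   +b(\delta_{\alpha\in\A_{P_j}}-\delta_{\alpha'\in\A_{P_j}})\bigr).
\]
The unshifted Hamiltonian is $H=H_1(0)=H_2(0)$. We have
$|[H_j(b)]_{k\ell}|\le C_0e^{\tg|b|}e^{-\tg|R_k-R_\ell|}$, and the number of
lattice points in a unit disc is bounded independently of its centre. Hence each
$H_j(b)$ is a bounded self-adjoint operator on $\ell^2(\Omega)$ by the Schur
test, and
\begin{equation}
\label{e:K}
 K:=\max_{j}\ \sup_{b\in\overline{\Gamma}_{P_j}}\ \sup_{k\in\Omega}\
 \sum_{\ell\in\Omega}\bigl|[H_j(b)]_{k\ell}\bigr|\,e^{\tg|R_k-R_\ell|/2}<\infty .
\end{equation}

Moving a sheet by one of its own lattice vectors only relabels its sites.
Precisely, let $\sigma$ be the permutation of $\Omega$ that adds $a\in\R_j$ to
the sites of sheet $j$ and $a'\in\R_{P_j}$ to those of sheet $P_j$. The
definition of $H_j(b)$ gives
\begin{equation}
\label{e:relabel}
 [H_j(b)]_{\sigma k,\sigma\ell}=[H_j(b+a'-a)]_{k\ell}.
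\end{equation}
In particular, $\|H_j(b)\|$ is periodic in $b$ with respect to both lattices.
Using the Schur test once more, we find that
\[
 E:=\max_j\sup_{b\in\mathbb{R}^2}\|H_j(b)\|\le K .
\]
We exclude the trivial case $E=0$. Observables are functions $g\in C(S[H])$,
where $S[H]=[-E,E]$, and $\|g\|_\infty$ is the supremum norm on this interval.

\subsection{Local Density of States}
For $r>0$ let $\Omega_r=\{k\in\Omega:|R_k|<r\}$, and let $H_{r,j}(b)$ be the
restriction of $H_j(b)$ to $\Omega_r\times\Omega_r$. Since
$\sup_r\|H_{r,j}(b)\|=\|H_j(b)\|$, the interval $S[H]$ contains the spectra of
all these matrices and is the interval used in \cite{MLO}. For $\alpha\in\A_j$,
the LDoS of the cluster and of the infinite system are
\[
 \D_\alpha[H_{r,j}(b)](g)=[g(H_{r,j}(b))]_{0\alpha,0\alpha},\qquad
 \D_\alpha[H](b,g)=[g(H_j(b))]_{0\alpha,0\alpha}.
\]
Both are linear in $g$ and bounded in modulus by $\|g\|_\infty$. The unitary
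equivalence \eqref{e:relabel} carries over to functions of the operators. Taking
first $a=0$, and then $a=R$ and $b=a'=0$, we see that $\D_\alpha[H](\cdot,g)$ is
$\R_{P_j}$-periodic and that
\begin{equation}
\label{e:site}
 [g(H)]_{R\alpha,R\alpha}=\D_\alpha[H](-R,g)\qquad\text{for }R\in\R_j .
\end{equation}

\subsection{Thermodynamic Limit}
For $\td>0$, let $\Lambda_{\td}$ be the set of observables with a bounded
holomorphic extension to $\{z\in\mathbb{C}:\dist(z,S[H])<\td\}$, and let
$\|g\|_{\td}$ be the supremum of $|g|$ over that region. Our error bounds are
expressed through
\begin{equation}
\label{e:rate}
 \mathcal{E}(\td,r)=\frac{18E^2}{\td(\td+E)}
 \exp\Bigl(-\frac{\tg}{6K}\min\{\td,E\}\,r\Bigr).
\end{equation}

\begin{thm}
\label{thm:local}
Let Assumption~\ref{assump:decay} hold, and let $\alpha\in\A_j$.

(1) For $g\in C(S[H])$, the function $\D_\alpha[H](\cdot,g)$ is continuous on
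$\mathbb{R}^2$, and
\[
 \D_\alpha[H_{r,j}(b)](g)\to\D_\alpha[H](b,g)\quad\text{as }r\to\infty,
 \text{ uniformly for }b\in\overline{\Gamma}_{P_j}.
\]

(2) For $\td,r>0$, $g\in\Lambda_{\td}$ and $b\in\overline{\Gamma}_{P_j}$,
\[
 \bigl|\D_\alpha[H](b,g)-\D_\alpha[H_{r,j}(b)](g)\bigr|
 \le\mathcal{E}(\td,r)\,\|g\|_{\td}.
\]
\end{thm}

By part (1), our $\D_\alpha[H]$ agrees with the LDoS of \cite{MLO}, which is
defined there as this limit. We now turn to the total DoS. Set
\begin{align*}
 \D[H_{r,j}(0)](g)&=\frac{1}{|\Omega_r|}\Tr g(H_{r,j}(0)),\\
 \D[H](g)&=\nu\sum_{j=1}^2\sum_{\alpha\in\A_j}
   \int_{\Gamma_{P_j}}\D_\alpha[H](b,g)\,db,
 \qquad \nu=\frac{1}{|\A_1||\Gamma_2|+|\A_2||\Gamma_1|}.
\end{align*}
The following is the main theorem.

\begin{thm}
\label{thm:main}
Let Assumption~\ref{assump:decay} hold. Then $\D[H]$ is a linear functional of
norm one on $C(S[H])$, and the following are true.

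(1) The limit of $\D[H_{r,j}(0)](g)$ as $r\to\infty$ exists for every
$g\in C(S[H])$ and does not depend on $j$. Under Assumption~\ref{assump:inc},
\begin{equation}
\label{e:limit}
 \lim_{r\to\infty}\D[H_{r,j}(0)](g)=\D[H](g).
\end{equation}

(2) For $\td,r>0$ and $g\in\Lambda_{\td}$,
\[
 \biggl|\D[H](g)-\nu\sum_{j=1}^2\sum_{\alpha\in\A_j}
 \int_{\Gamma_{P_j}}\D_\alpha[H_{r,j}(b)](g)\,db\biggr|
 \le\mathcal{E}(\td,r)\,\|g\|_{\td}.
\]
\end{thm}

\begin{remark}
\label{remark:compare}
The bound stated in \cite{MLO} is $C\td^{-2}e^{-\gamma\td r}\|g\|_{\td}$. For any
fixed $d_0\ge E$, part (2) gives this bound for all $r>0$ and $0<\td\le d_0$,
with $C=18E^2$ and $\gamma=\tg E/(6Kd_0)$. Some upper limit $d_0$ is necessary;
see Section~\ref{subsec:large}. The prefactor in \eqref{e:rate} is also at most
$18E/\td$, which gains one power of $\td$ as $\td\to0$.
\end{remark}

\section{Examples}
\label{sec:examples}

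In both examples there is one orbital per sheet, $\A_j=\{j\}$, with
$h_{11}=h_{22}=0$ and $h_{12}=h_{21}=h$ for a real even function $h$. The
observable is $g(z)=z^2$. For $\alpha\in\A_j$ we then have
\begin{equation}
\label{e:second}
 \D_\alpha[H](b,g)=\sum_{R\in\R_{P_j}}h(R+b)^2,
\end{equation}
and $\D_\alpha[H_{r,j}(b)](g)$ is the same sum restricted to $|R|<r$.

\subsection{The Incommensurability Condition}
Suppose that Assumption~\ref{assump:inc} fails. Choose
$0\ne G\in\R_1^*\cap\R_2^*$ and let
\[
 h(x)=\bigl(1-\cos(G\cdot x)\bigr)e^{-|x|}.
\]
This function vanishes on $\R_1+\R_2$, so $H=0$ and the left side of
\eqref{e:limit} is zero. By \eqref{e:second}, the right side is
$2\nu\int_{\mathbb{R}^2}h^2>0$. Thus \eqref{e:limit} holds for all hopping
functions on a given pair of lattices \emph{if and only if}
Assumption~\ref{assump:inc} holds.

The hypothesis in \cite{MLO} is instead that $\R_1\cup\R_2$ has no nonzero
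period. This is equivalent to $\R_1\cap\R_2=\{0\}$. Indeed, a common vector is a
period. Conversely, suppose that $\R_1\cap\R_2=\{0\}$ and that $v$ is a period.
Then $v=v+0$ lies in one of the lattices, say $\R_1$. For $0\ne w\in\R_2$ we have
$v+w\notin\R_1$, hence $v+w\in\R_2$, and so $v\in\R_1\cap\R_2=\{0\}$.

If $J$ denotes rotation by a right angle, then
$\R_j^*=2\pi|\Gamma_j|^{-1}J\R_j$. The two hypotheses therefore coincide when
$|\Gamma_1|=|\Gamma_2|$, and in particular for twisted bilayers. They differ in
general: the lattices
\[
 \R_1=\mathbb{Z}^2,\qquad
 \R_2=\{(m,\sqrt2\,m+\sqrt3\,n):m,n\in\mathbb{Z}\}
\]
meet only at the origin, yet $(2\pi,0)\in\R_1^*\cap\R_2^*$.

\subsection{Large Regions of Analyticity}
\label{subsec:large}
Take any two lattices, let $h(x)=e^{-|x|}$, and fix $r>0$. By \eqref{e:second},
the error in Theorem~\ref{thm:main}(2) is a positive number independent of
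$\td$. However, $\|g\|_{\td}=(E+\td)^2$, so
$C\td^{-2}e^{-\gamma\td r}\|g\|_{\td}\to0$ as $\td\to\infty$ for any fixed
$C,\gamma>0$. No bound of this form can hold for all $\td>0$.

\section{Proofs}
\label{sec:proofs}

We use one counting fact. Let $c$ be the diameter of $\Gamma_j$. The disjoint
cells $R+\Gamma_j$ with $R\in\R_j\cap B_r$ cover $B_{r-c}$ and lie in $B_{r+c}$.
Hence
\begin{equation}
\label{e:count}
 \#(\R_j\cap B_r)=\pi r^2/|\Gamma_j|+O(r+1).
\end{equation}
In particular, an annulus about the origin of fixed width and outer radius at
most $r$ contains $O(r+1)$ lattice points.

\subsection{Proof of Theorem~\ref{thm:equi}}
The averages are bounded by $\sup|F|$, and trigonometric polynomials are dense.
It therefore suffices to treat $F(x)=e^{iG\cdot x}$ with $G\in\R_{P_j}^*$. If
$G\in\R_j^*$, every average equals $1$. Otherwise, choose $a\in\R_j$ with
$F(a)\ne1$. Then
\[
 \bigl(F(a)-1\bigr)\sum_{R\in\R_j\cap B_r}F(R)
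 =\sum_{R\in\R_j\cap B_r}\bigl(F(R+a)-F(R)\bigr)=O(r),
\]
since only values at points within distance $|a|$ of $\partial B_r$ fail to
cancel. The averages thus tend to $0$. Under Assumption~\ref{assump:inc} the
first case occurs only for $G=0$, so in both cases the limit is the mean of $F$
over $\Gamma_{P_j}$. \qed

\subsection{Proof of Theorem~\ref{thm:local}}

\begin{lemma}
\label{lemma:walk}
For $b\in\overline{\Gamma}_{P_j}$, $k\in\Omega_r$ and every integer $n\ge0$,
\[
 \bigl|[H_j(b)^n]_{kk}-[H_{r,j}(b)^n]_{kk}\bigr|\le K^ne^{-\tg(r-|R_k|)}.
\]
The left side vanishes for $n=0$ and $n=1$.
\end{lemma}

\begin{proof}
The cases $n=0,1$ are immediate. For $n\ge2$, the entry $[H_j(b)^n]_{kk}$ is the
sum of $\prod_{i=1}^n[H_j(b)]_{k_{i-1}k_i}$ over all closed walks
$k=k_0,k_1,\dots,k_n=k$ in $\Omega$. This sum converges absolutely by
\eqref{e:K}. The entry $[H_{r,j}(b)^n]_{kk}$ is the sum over the walks that stay
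in $\Omega_r$. Every other walk leaves $B_r$ and comes back to $R_k$, so its
length $\sum_i|R_{k_{i-1}}-R_{k_i}|$ is at least $2(r-|R_k|)$. The difference is
therefore bounded by
\[
 e^{-\tg(r-|R_k|)}\sum_{k_1,\dots,k_n\in\Omega}\ \prod_{i=1}^n
 \bigl|[H_j(b)]_{k_{i-1}k_i}\bigr|\,e^{\tg|R_{k_{i-1}}-R_{k_i}|/2}.
\]
Sum over $k_n$, then $k_{n-1}$, and so on. By \eqref{e:K}, each sum contributes a
factor of at most $K$.
\end{proof}

For $b\in\overline{\Gamma}_{P_j}$ and $r>0$, denote the truncation error by
\[
 \Delta(g)=\D_\alpha[H](b,g)-\D_\alpha[H_{r,j}(b)](g).
\]
This is a linear functional. By the bound on the LDoS, and by
Lemma~\ref{lemma:walk} with $k=0\alpha$,
\begin{equation}
\label{e:Delta}
 |\Delta(g)|\le2\|g\|_\infty,\qquad
 |\Delta(x^n)|\le K^ne^{-\tg r},\qquad
 \Delta(1)=\Delta(x)=0 .
\end{equation}

\medskip\noindent\emph{Proof of (1).}
By \eqref{e:Delta}, $\Delta(g)\to0$ uniformly in $b$, first for polynomials and
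then, by the Weierstrass theorem, for all $g\in C(S[H])$. The finite matrix
$H_{r,j}(b)$ depends continuously on $b$, and hence so does $g(H_{r,j}(b))$. The
uniform limit $\D_\alpha[H](\cdot,g)$ is thus continuous on the closed cell
$\overline{\Gamma}_{P_j}$. Being periodic, it is continuous on $\mathbb{R}^2$.

\medskip\noindent\emph{Proof of (2).}
Put $\delta=\td/E$. We first derive Bernstein's classical bound on the Chebyshev
coefficients of $g$ \cite[Theorem 8.1]{Trefethen}. If $w=se^{it}$ with
$(1+\delta)^{-1}<s<1+\delta$, then
\[
 \bigl|\tfrac12(w+w^{-1})-\cos t\bigr|
 \le\tfrac12\bigl(|s-1|+|s^{-1}-1|\bigr)<\delta .
\]
So $g\bigl(E(w+w^{-1})/2\bigr)$ is holomorphic and bounded by $\|g\|_{\td}$ on
this annulus. It is invariant under $w\mapsto w^{-1}$, so its Laurent
coefficients satisfy $c_{-n}=c_n$. Restricting to $|w|=1$ and using Cauchy's
estimate, we obtain
\begin{equation}
\label{e:cheb}
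 g(x)=c_0+2\sum_{n\ge1}c_nT_n(x/E),\qquad |c_n|\le\|g\|_{\td}\,(1+\delta)^{-n},
\end{equation}
where $T_n(\cos t)=\cos nt$. The series converges uniformly on $S[H]$.

Next we estimate $\Delta_n:=\Delta(T_n(\cdot/E))$ in two ways. We have
$|T_n|\le1$ on $[-1,1]$. Also, by induction from $T_{n+1}=2xT_n-T_{n-1}$, the
absolute values of the coefficients of $T_n$ sum to at most $3^n$. Since
$K\ge E$, it follows from \eqref{e:Delta} that
\[
 |\Delta_n|\le2\qquad\text{and}\qquad|\Delta_n|\le L^ne^{-\tg r},
 \qquad\text{where }L=3K/E .
\]
Let $\varepsilon=\min\{\delta,1\}$ and $\theta=\varepsilon/(2L)\in(0,1)$.
Bernoulli's inequality gives $L^\theta\le1+\theta L=1+\varepsilon/2$. The
geometric mean of the two bounds, with weights $1-\theta$ and $\theta$, now
yields
\begin{equation}
\label{e:mean}
 |\Delta_n|\le2\,(1+\varepsilon/2)^n\,e^{-\theta\tg r}.
\end{equation}

Finally, set $q=(1+\varepsilon/2)/(1+\delta)$, so that
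$q\le\frac{3}{2(1+\delta)}$ and $1-q\ge\frac{\delta}{2(1+\delta)}$. Combining
\eqref{e:cheb}, \eqref{e:mean} and $\Delta_0=\Delta_1=0$, we get
\[
 |\Delta(g)|\le4\|g\|_{\td}\,e^{-\theta\tg r}\sum_{n\ge2}q^n
 \le\frac{18}{\delta(1+\delta)}\,e^{-\theta\tg r}\,\|g\|_{\td}.
\]
As $\theta=\min\{\td,E\}/(6K)$, the right side is
$\mathcal{E}(\td,r)\|g\|_{\td}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Since $\nu\sum_j|\A_j||\Gamma_{P_j}|=1$, the functional $\D[H]$ is an average of
the functionals $\D_\alpha[H](b,\cdot)$, and $\D[H](1)=1$. It therefore has norm
one, and part (2) follows by averaging Theorem~\ref{thm:local}(2).

For part (1), write $H_r=H_{r,1}(0)=H_{r,2}(0)$. We claim that
\begin{equation}
\label{e:bulk}
 \frac{1}{|\Omega_r|}\sum_{k\in\Omega_r}
 \bigl([g(H)]_{kk}-[g(H_r)]_{kk}\bigr)\to0
 \qquad\text{for }g\in C(S[H]).
\end{equation}
The expression is bounded by $2\|g\|_\infty$, so by the Weierstrass theorem we
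may take $g(x)=x^n$. For $r\ge1$, each shell
$\{k\in\Omega_r:m\le r-|R_k|<m+1\}$ has $O(r)$ elements, uniformly in $m\ge0$. By
Lemma~\ref{lemma:walk}, the sum in \eqref{e:bulk} has modulus at most
$O(r)K^n\sum_{m\ge0}e^{-\tg m}=O(r)$. Since $|\Omega_r|$ grows like $r^2$, the
claim follows.

By \eqref{e:bulk}, \eqref{e:site} and the symmetry of $\R_j\cap B_r$ under
$R\mapsto-R$,
\[
 \D[H_r](g)=\sum_{j=1}^2\sum_{\alpha\in\A_j}\frac{1}{|\Omega_r|}
 \sum_{R\in\R_j\cap B_r}\D_\alpha[H](R,g)+o(1).
\]
By \eqref{e:count}, $\#(\R_j\cap B_r)/|\Omega_r|\to\nu|\Gamma_{P_j}|$. Each
$\D_\alpha[H](\cdot,g)$ is continuous and $\R_{P_j}$-periodic, so
Theorem~\ref{thm:equi} shows that the right side converges, and that under
Assumption~\ref{assump:inc} its limit is $\D[H](g)$. \qed

\section{Conclusion}

The representation formula of \cite{MLO} follows from Weyl's theorem and the
closed-walk inequality of Lemma~\ref{lemma:walk}. The exponential truncation rate
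follows from the same inequality by summing a geometric series. Its constants
depend only on the decay rate $\tg$, the spectral bound $E$ and the weighted row
sum $K$. Incommensurability is needed only to identify the thermodynamic limit
with the integral over the full unit cells, and Assumption~\ref{assump:inc} is
exactly the condition under which this identification holds for all hopping
functions.

\end{document}
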